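\documentclass[12pt,leqno]{article}
\usepackage[a4paper,margin=24mm]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Lin}{\operatorname{Lin}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\GammaL}{\Gamma\mathrm{L}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Almost perfect nonlinear functions have\\ solvable groups of linear automorphisms}
\author{Claude}
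\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the linear automorphism group of an arbitrary almost perfect nonlinear (APN) function on $\F_2^n$, $n\ge5$, has cyclic Sylow $2$-subgroups of order dividing $n$, and is therefore solvable. We then classify the APN functions with a doubly transitive automorphism group: they are the Gold functions and one further function, in dimension~$6$. We also show that an APN permutation in dimension $8$ has no self-equivalence of even order.
\end{abstract}

\section{Introduction}\label{sec1}

\subsection{Motivation and main results}

Extremal objects in finite geometry are usually found by prescribing some of their symmetries, so one wants to know which groups of symmetries can occur. Let $V$ and $W$ be $\F_2$-spaces of dimension $n$. A function $f\colon V\to W$ is \emph{almost perfect nonlinear}, or \emph{APN}, if $x\mapsto f(x+a)+f(x)$ is two-to-one for every $a\ne0$. These are the functions with optimal resistance to differential cryptanalysis. The basic examples are the \emph{Gold functions} $x^{2^i+1}$ on $\F_{2^n}$, where $\gcd(i,n)=1$. We normalize so that $f(0)=0$, and call $f$ \emph{quadratic} if
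\[
 \beta_f(x,y)=f(x+y)+f(x)+f(y)
\]
is biadditive.

Two functions are \emph{CCZ-equivalent} if an affine permutation of $V\oplus W$ maps the graph of one to the graph of the other. They are \emph{EA-equivalent} if its linear part can be chosen to preserve $W$. The \emph{automorphism group} $\Aut(f)$ is the stabilizer of the graph of $f$ in the affine group of $V\oplus W$. The \emph{linear automorphism group} $\Lin(f)$ consists of those elements of $\Aut(f)$ that are linear and preserve $W$. Thus $\Lin(f)$ is the group of triples $(A,B,C)$ of linear maps, with $A$ and $B$ invertible, such that
\[
 f(Ax)=Bf(x)+Cx\qquad\text{for all }x\in V.
\]
The triples with $C=0$ are known as \emph{linear self-equivalences}.

In odd characteristic, the corresponding quadratic functions are the squaring maps of commutative semifields, and $\Lin(f)$ plays the part of the autotopism group. It is an old conjecture that every finite semifield has a solvable autotopism group; see \cite[Chapter~VIII]{HP} and \cite[Problem~11.76]{Kou}. For APN functions the analogous statement is false when $n=3$ and $n=4$ (Remark~\ref{smallRem}). The purpose of this paper is to prove it for all larger $n$. As far as we know, it was open even for quadratic functions.

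Earlier work concerns particular families or small dimensions. Automorphism groups have been determined for power functions and for some quadratic families~\cite{Dem,KZ}, and computed for many sporadic functions~\cite{EP}. For quadratic $f$, Yoshiara~\cite{Y12} and Dempwolff and Edel~\cite{DE} analysed $2$-subgroups of $\Aut(f)$ and fixed spaces of involutions in order to locate the translation group. Their work is the closest precedent for our Lemma~\ref{invLem}. Searches with a prescribed linear self-equivalence have produced thousands of new functions~\cite{BL}. Beierle, Brinkmann and Leander~\cite{BBL} applied this method, together with restriction to fixed spaces, to APN permutations. In dimension $8$, where no APN permutation is known, they left two classes of self-equivalences undecided, one of order $5$ and one of order $2$.

Our method comes from the classification of finite $2$-groups with three automorphism orbits by Bors and Glasby~\cite{BG}; see also~\cite{Gla}. They replace such a group by its squaring map $\sigma$, which is equivariant. They then exclude insolvable automorphism groups because $\sigma(x)$ must be fixed by the stabilizer of $x$, and the available fixed spaces are too small. Transitivity reduces their task to the groups in Hering's theorem. We apply the same principle to the map that sends two points of the graph of $f$ to their sum. This map is injective, and that property takes the place of transitivity: only groups of order $2$, $4$ and $8$ need to be examined.

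\begin{theorem}\label{solvThm}
Let $f\colon V\to W$ be an APN function in dimension $n\ge5$.
\begin{enumerate}[{\rm(a)}]
\item A Sylow $2$-subgroup $P$ of $\Lin(f)$ is cyclic, and $V$ and $W$ are free $\F_2P$-modules. In particular, $|P|$ divides $n$.
\item The group $\Lin(f)$ has a normal $2$-complement and is solvable.
\item If $f$ is quadratic, then $\Aut(f)$ is solvable.
\end{enumerate}
\end{theorem}

The bound on $|P|$ is attained by every APN power function. For odd $n$, the theorem says that $\Lin(f)$ has odd order.

Theorem~\ref{solvThm} allows us to determine the APN functions that are as homogeneous as possible. Yoshiara~\cite{Y16} showed that a quadratic APN function that is CCZ-equivalent to a power function is equivalent to a Gold function. The related problem of classifying doubly transitive dimensional dual hyperovals has been studied in~\cite{Y09,Dem18}. There the insolvable case was reduced to quotients of the Huybrechts dual hyperoval, a class which contains those defined by quadratic APN functions. In the next theorem we assume neither that $f$ is quadratic nor that it admits a Singer cycle.

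\begin{theorem}\label{mainThm}
Let $f$ be an APN function in dimension $n\ge5$. Then $\Aut(f)$ is doubly transitive on the graph of $f$ if and only if $f$ is CCZ-equivalent to one of the following:
\begin{enumerate}[{\rm(a)}]
\item a Gold function $x^{2^i+1}$ on $\F_{2^n}$, where $\gcd(i,n)=1$;
\item the function $\F_{64}\to\F_8\oplus\F_8$, $x\mapsto(\Tr(\omega x^3),\,x^9)$, where $n=6$, $\omega$ generates $\F_{64}^\times$, and $\Tr(y)=y+y^8$.
\end{enumerate}
The function in {\rm(b)} is not CCZ-equivalent to a Gold function.
\end{theorem}

The function in (b) is not new, as the quadratic APN functions in dimension $6$ are all known. Its two coordinates are the squaring maps of the two groups of order $2^9$ with centre of order $8$ that are compared in~\cite[Section~4]{BG}.

We record two more consequences. The first disposes of the class of order $2$ left open in~\cite{BBL}.

\begin{corollary}\label{permCor}
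Let $f$ be an APN permutation of $\F_2^n$, where $n\ge6$ is even, and let $G$ be the group of pairs $(A,B)$ of affine permutations with $f\circ A=B\circ f$. If $|G|$ is even, then there is an APN permutation of $\F_2^{n/2}$. In particular, $|G|$ is odd when $n=8$.
\end{corollary}

\begin{corollary}\label{powerCor}
Let $f$ be an APN function in dimension $n\ge5$, where $\gcd(n,2^n-1)=1$. If $\Lin(f)$ is transitive on $V\setminus\{0\}$, then $f$ is EA-equivalent to a power function.
\end{corollary}

We do not settle the conjecture on semifields. Nor do we decide whether the whole of $\Aut(f)$ is solvable for every non-quadratic $f$.

\subsection{Overview of the proofs of Theorems~\ref{solvThm} and~\ref{mainThm}}

The argument has three steps, carried out in Sections~\ref{sec2}, \ref{sec3} and~\ref{sec4}.

\begin{enumerate}
\item We replace $f$ by its graph $S\subseteq M=V\oplus W$. The APN property says that distinct $2$-subsets of $S$ have distinct sums. Hence a $2$-subset and its sum have the same stabilizer. The fixed points of a group of automorphisms often form a smaller object of the same kind.

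\item The sums of the pairs interchanged by an involution $t$ fill at least half of $[M,t]\setminus W$. If they fill all of it, there is almost no room for the sums of fixed points, and $n\le4$. Otherwise $t$ acts freely on $V$ and $W$. A four-group then gives three disjoint sets, each filling at least half of one and the same set, apart from a degenerate case which again forces $n\le4$. A quaternion group is reduced to a four-group by passing to fixed points. This proves Theorem~\ref{solvThm}.

\item A second count shows that a doubly transitive APN function is equivalent to a quadratic one. By Theorem~\ref{solvThm} and a theorem of Huppert, its linear automorphisms lie in $\GammaL_1(2^n)$. The possible functions can then be read off from the exterior square of $\F_{2^n}$.
\end{enumerate}

Theorem~\ref{solvThm} uses the Feit--Thompson theorem, but not the classification of finite simple groups. The classification enters the proof of Theorem~\ref{mainThm} once, through~\cite{Gur}.

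\section{APN functions to data and back}\label{sec2}

Groups act on the right. If a group $P$ acts on a set $U$, then $C_U(P)$ is the set of fixed points. If $U$ is an $\F_2$-space and $t$ is linear with $t^2=1$, we put $[U,t]=\{u+u^t\mid u\in U\}$. Then $[U,t]\subseteq C_U(t)$, and the dimensions of these two spaces add up to $\dim U$. Equality holds precisely when $U$ is a free $\F_2\langle t\rangle$-module, where $\langle t\rangle$ is regarded as a group of order~$2$.

\begin{definition}
A \emph{datum of degree $n$} is a triple $\delta=(M,W,S)$, where $M$ is an $\F_2$-space of dimension $2n$, $W$ is a subspace of dimension $n$, and $S$ is a subset of $M$ such that:
\begin{enumerate}
\item $0\in S$, and $S$ contains exactly one element of each coset of $W$;
\item distinct $2$-subsets of $S$ have distinct sums.
\end{enumerate}
We write $V=M/W$, and $\Aut(\delta)$ for the stabilizer of $W$ and $S$ in $\GL(M)$.
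\end{definition}

The following facts are routine. We prove them in Subsection~\ref{app1} of the Appendix.

\begin{proposition}\label{factsProp}
Let $\delta=(M,W,S)$ be a datum of degree $n$.
\begin{enumerate}
\item Every complement to $W$ in $M$ exhibits $S$ as the graph of an APN function $f$ with $f(0)=0$, and $\Aut(\delta)=\Lin(f)$. Every such function arises from a datum in this way.
\item The sum of two distinct points $x,y\in S$ is not in $W$. An element of $\Aut(\delta)$ fixes $x+y$ if and only if it stabilizes $\{x,y\}$.
\item If $n\ge3$, then $S$ spans $M$, and so $\Aut(\delta)$ acts faithfully on $V$.
\item Let $P\le\Aut(\delta)$. The natural map $M\to V$ sends $C_S(P)$ bijectively onto $C_V(P)$. If $\dim C_W(P)=\dim C_V(P)$, then
\[
 \delta_P=(C_M(P),C_W(P),C_S(P))
\]
is a datum, on which the normalizer of $P$ acts by automorphisms.
\item If $t\in\Aut(\delta)$ and $t^2=1$, then $[M,t]\cap W=[W,t]$, and $[M,t]$ maps onto $[V,t]$.
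\end{enumerate}
\end{proposition}

\begin{remark}\label{quadRem}
Suppose that $f$ is quadratic and APN, and that $n\ge3$.
\begin{enumerate}
\item The values of $\beta_f$ span $W$. Otherwise $\lambda\circ f$ would be additive for some nonzero functional $\lambda$ on $W$, and the graph would lie in a hyperplane, contrary to Proposition~\ref{factsProp}(3).
\item Thus $\beta_f$ induces an epimorphism $\Lambda^2V\to W$. Its kernel is $\Lin(f)$-invariant. It determines $f$ up to EA-equivalence, because two functions with the same $\beta_f$ differ by an additive map.
\item The maps $(x,y)\mapsto(x+a,\;y+\beta_f(x,a)+f(a))$, for $a\in V$, form an elementary abelian subgroup $T$ of $\Aut(f)$ that is regular on the graph. It is called the \emph{translation group}.
\end{enumerate}
\end{remark}

\begin{remark}\label{smallRem}
The hypothesis $n\ge5$ in Theorem~\ref{solvThm} is needed. For $f(x_1,x_2,x_3)=(x_2x_3,x_3x_1,x_1x_2)$ on $\F_2^3$, the map $\beta_f$ is the cross product, so $f$ is APN and $\Lin(f)\cong\GL_3(2)$. For $n=4$, let $V$ be the space of columns $\F_4^2$, let $W$ be the space of Hermitian $2\times2$ matrices over $\F_4$, and put $f(x)=x\bar x^{\mathrm{tr}}$. For $x\ne0$, the matrix $x\bar y^{\mathrm{tr}}+y\bar x^{\mathrm{tr}}$ vanishes only when $y\in\{0,x\}$. So $f$ is APN, and $\Lin(f)$ contains $\GL_2(4)$.
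\end{remark}

\section{Excluding insolvable data in Theorem~\ref{solvThm}}\label{sec3}

Let $\delta=(M,W,S)$ be a datum of degree $n$. For $t\in\Aut(\delta)$ with $t^2=1$, put
\[
 \Sigma(t)=\{x+x^t\mid x\in S,\ x^t\ne x\}.
\]
By Proposition~\ref{factsProp}(2), this is a subset of $[M,t]\setminus W$.

\begin{lemma}\label{invLem}
Let $t\in\Aut(\delta)$ satisfy $t^2=1$ and act nontrivially on $V$. Then $\Sigma(t)$ is nonempty, and one of the following holds:
\begin{enumerate}[{\rm(a)}]
\item $V$ and $W$ are free over $\langle t\rangle$, and $\Sigma(t)$ contains exactly half of the elements of $[M,t]\setminus W$;
\item $\Sigma(t)=[M,t]\setminus W$ and $n\le4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $k=\dim C_V(t)$, $r=n-k=\dim[V,t]$ and $s=\dim[W,t]$. Then $r\ge1$ and
\begin{equation}\label{ksEq}
 s\le n/2\le k.
\end{equation}
By Proposition~\ref{factsProp}(4), $t$ fixes $2^k$ points of $S$. It therefore has $(2^n-2^k)/2$ orbits of length~$2$, and these have distinct sums. By Proposition~\ref{factsProp}(5), $\dim[M,t]=r+s$ and $\dim([M,t]\cap W)=s$. Hence
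\[
 |\Sigma(t)|=2^{k-1}(2^r-1)\qquad\text{and}\qquad |[M,t]\setminus W|=2^s(2^r-1).
\]
It follows that $s\ge k-1$. If $s=k$, then equality holds throughout~\eqref{ksEq}, and we have (a).

Suppose that $s=k-1$. Then $\Sigma(t)=[M,t]\setminus W$. The sum of two distinct points of $C_S(t)$ lies neither in $W$ nor in $\Sigma(t)$, so it does not lie in $[M,t]$. Thus the $2^k$ points of $C_S(t)$ lie in distinct cosets of $[M,t]$ in $C_M(t)$. But $\dim[M,t]=r+s=n-1$, so $\dim C_M(t)=n+1$, and there are only four cosets. Hence $k\le2$, and $n\le4$ by~\eqref{ksEq}.
\end{proof}

We next consider four-groups. The lemma is stated for all $n$, since we shall also apply it to a datum of fixed points.

\begin{lemma}\label{fourLem}
Let $P\le\Aut(\delta)$ be a four-group. Suppose that $V$ and $W$ are free over $\langle t\rangle$ for each of the three involutions $t\in P$. Then:
\begin{enumerate}[{\rm(a)}]
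\item $C_V(t)=C_V(P)$ for each involution $t\in P$;
\item $n\le4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t$ be an involution in $P$, and let $u\in P\setminus\langle t\rangle$. The spaces $C_V(t)$ and $C_W(t)$ have dimension $n/2$. By Proposition~\ref{factsProp}(4), $\delta_{\langle t\rangle}$ is a datum of degree $n/2$ on which $u$ acts. By Proposition~\ref{factsProp}(5), $\dim[M,t]=n$, so $C_M(t)=[M,t]$. Therefore
\begin{equation}\label{normEq}
 [C_M(t),u]=M(1+t)(1+u)=M\sum_{g\in P}g .
\end{equation}
Call this subspace $N$. The point of~\eqref{normEq} is that $N$ does not depend on $t$.

(a) Suppose that the assertion fails for one involution. Then $\dim C_V(P)<n/2$, so it fails for all three. For each $t$, the element $u$ acts nontrivially on $C_V(t)$, and we may apply Lemma~\ref{invLem} to $u$ and $\delta_{\langle t\rangle}$. It shows that $N\setminus W$ is nonempty, and that at least half of its elements are sums of $P$-orbits of length $2$ contained in $C_S(t)$.

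The points of such an orbit have stabilizer $\langle t\rangle$ in $P$. So different involutions $t$ give different orbits, and hence different sums. We have found three pairwise disjoint subsets of $N\setminus W$, each containing at least half of its elements. This is a contradiction.

(b) By (a) and Proposition~\ref{factsProp}(4), $C_S(t)=C_S(P)$ for each involution $t\in P$. Fix $t$ and $u$ as above, and choose $x\in S\setminus C_S(P)$. No involution of $P$ fixes $x$, so $u$ does not stabilize $\{x,x^t\}$. By Proposition~\ref{factsProp}(2), $u$ does not fix the vector $x+x^t\in C_M(t)$. On the other hand, $u$ fixes $C_S(t)$ pointwise. Hence $C_S(t)$ does not span $C_M(t)$. Applying Proposition~\ref{factsProp}(3) to $\delta_{\langle t\rangle}$ gives $n/2\le2$.
\end{proof}

We can now prove the first main result. We use Chouinard's theorem~\cite{Cho}: a module for a finite group over a field of characteristic $p$ is projective if its restriction to every elementary abelian $p$-subgroup is projective.

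\begin{proof}[Proof of Theorem~\ref{solvThm}]
Let $\delta$ be the datum of $f$.

(a) We may assume that $P\ne1$. Every involution in $P$ acts nontrivially on $V$, by Proposition~\ref{factsProp}(3). As $n\ge5$, Lemma~\ref{invLem} shows that $V$ and $W$ are free over every subgroup of order $2$. By Lemma~\ref{fourLem}(b), $P$ contains no four-group. So $P$ has a unique involution $z$, and is cyclic or generalized quaternion. By Chouinard's theorem, $V$ and $W$ are projective, hence free, $\F_2P$-modules. In particular, $|P|$ divides $n$.

Suppose that $P$ is not cyclic. Then it contains a quaternion subgroup $Q$ of order $8$, with centre $\langle z\rangle$. Since $V$ and $W$ are free over $Q$, the spaces $C_V(z)$ and $C_W(z)$ are free modules of dimension $n/2$ for the four-group $Q/\langle z\rangle$. Thus $Q/\langle z\rangle$ acts faithfully on the datum $\delta_{\langle z\rangle}$ and satisfies the hypothesis of Lemma~\ref{fourLem}. But on $C_V(z)$, each of its involutions has a fixed space of dimension $n/4$, whereas the whole group has a fixed space of dimension $n/8$. This contradicts Lemma~\ref{fourLem}(a).

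(b) By Burnside's transfer theorem, a group with cyclic Sylow $2$-subgroups has a normal $2$-complement. The complement is solvable by the Feit--Thompson theorem~\cite{FT}.

(c) Dempwolff and Edel~\cite{DE} proved that the translation group $T$ of a quadratic APN function in dimension at least $4$ is normal in $\Aut(f)$. Hence $\Aut(f)=T\rtimes H$, where $H$ is the stabilizer of the point $0$ of the graph. The subspace spanned by the images of the maps $\tau_0+1$, where $\tau_0$ runs over the linear parts of the elements of $T$, is $H$-invariant. It is the span of the values of $\beta_f$, which is $W$ by Remark~\ref{quadRem}(1). So $H=\Lin(f)$, and the claim follows from~(b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{permCor}]
Let $(A,B)\in G$ be an involution. Since $f$ is bijective, $A$ and $B$ are conjugate permutations, so both are involutions. Let $A_0$ and $B_0$ be their linear parts.

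Suppose that $A$ has no fixed point, and write $A(x)=A_0x+c$. Then $c$ lies in the kernel of $1+A_0$ but not in its image. As $n$ is even, $1+A_0$ has rank at most $n/2-1$. The same holds for $1+B_0$. So the $2^{n-1}$ pairs of points of the graph interchanged by $(A,B)$ have at most $2^{n-2}$ distinct sums, a contradiction.

Hence $A$ fixes some $x_0$. Replacing $f$ by $x\mapsto f(x+x_0)+f(x_0)$, we may assume that $t=(A,B)$ is linear. By Theorem~\ref{solvThm}(a), $C_V(t)$ and $C_W(t)$ have dimension $n/2$, and $f$ restricts to an APN bijection between them. The last assertion follows because there is no APN permutation of $\F_2^4$, by a result of Hou~\cite{Hou}.
\end{proof}

\section{Proof of Theorem~\ref{mainThm} and equivalences}\label{sec4}

In this section $n\ge5$, $F=\F_{2^n}$, and $f$ is an APN function with datum $(M,W,S)$.

\begin{proposition}\label{gammaProp}
Suppose that $\Lin(f)$ is transitive on $V\setminus\{0\}$. Then $V$ can be identified with $F$ so that $\Lin(f)\le\GammaL_1(2^n)$. Moreover, $H_0=\Lin(f)\cap F^\times$ has index $d$ in $F^\times$, where $d$ divides $\gcd(n,2^n-1)$.
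\end{proposition}

\begin{proof}
The group $\Lin(f)$ is faithful on $V$, and it is solvable by Theorem~\ref{solvThm}. By Huppert's theorem~\cite{Hup}, every solvable subgroup of $\GL_n(2)$ that is transitive on nonzero vectors is conjugate into $\GammaL_1(2^n)$. The index $|\Lin(f):H_0|$ divides $n$, and $2^n-1$ divides $|\Lin(f)|$. Hence $d$ divides $n$, and it clearly divides $2^n-1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{powerCor}]
By Proposition~\ref{gammaProp}, $F^\times\le\Lin(f)$. This group has odd order, so $W$ has an $F^\times$-invariant complement in $M$. Passing to an EA-equivalent function, we may assume that $f(\lambda x)=f(x)^\lambda$ for all $\lambda\in F^\times$.

Since $\gcd(6,63)\ne1$, we have $n\ne6$. By Zsigmondy's theorem there is $\zeta\in F^\times$ whose order is a primitive prime divisor of $2^n-1$; this order exceeds $n$. If $\zeta$ acted trivially on $W$, then the points of $S$ over $\{1,\zeta^2\}$ and over $\{1+\zeta,\zeta+\zeta^2\}$ would form two distinct pairs with the same sum $(1+\zeta^2,0)$. So $\zeta$ acts nontrivially, and hence irreducibly, on $W$. By Schur's lemma we may identify $W$ with $F$ so that each $\lambda$ acts as multiplication by $\lambda^e$, for a fixed integer $e$. Then $f(x)=f(1)x^e$ for $x\ne0$.
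\end{proof}

The next result reduces Theorem~\ref{mainThm} to quadratic functions.

\begin{proposition}\label{quadProp}
Suppose that $G=\Aut(f)$ is doubly transitive on $S$. Then $f$ is CCZ-equivalent to a quadratic function $g$ such that the stabilizer of $0$ in $\Aut(g)$ is $\Lin(g)$, and this group is transitive on the nonzero vectors of the domain of $g$.
\end{proposition}

\begin{proof}
The affine action of $G$ on $M$ extends to a linear action on $\widetilde M=\F_2\oplus M$, in which $x\in M$ corresponds to the point $(1,x)$. By Proposition~\ref{factsProp}(3), the vectors $(1,x)$ with $x\in S$ span $\widetilde M$. In particular, $G$ is faithful on $S$.

By Burnside's theorem on doubly transitive groups, the socle of $G$ is nonabelian simple or elementary abelian. In the first case it has a subgroup of index $2^n$. By Guralnick's theorem~\cite{Gur}, it is then $\Alt(2^n)$, or $\PSL_2(r)$ with $r=2^n-1$ prime. A faithful representation of either group in characteristic $2$ has dimension at least $2^{n-1}-1$; see~\cite[Section~5.3]{KL}. This exceeds $\dim\widetilde M=2n+1$ when $n\ge5$. So the socle $E$ is elementary abelian and regular on $S$. The stabilizer $H$ of $0$ is transitive on $E\setminus\{1\}$, and hence also on the nonzero vectors of the dual space $E^*$.

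Let $I$ be the augmentation ideal of $\F_2E$. Put $M_j=\widetilde MI^j$ and $L_j=M_j/M_{j+1}$. The module $\widetilde M$ is generated by $p=(1,0)$, and $M_1=M$. The map $e\mapsto p(e+1)+M_2$ is an $H$-epimorphism from $E$ to $L_1$. Now $L_1\ne0$ because $I$ is nilpotent, and $H$ is irreducible on $E$. So this map is an isomorphism, and $\dim M_2=n$.

We claim that $M_3=0$. Suppose not, and put $a=\dim L_2$ and $b=\dim L_3$. Then $a,b\ge1$ and $a+b\le n$. Multiplication by $e+1$ induces an $H$-equivariant biadditive map $L_2\times E\to L_3$ whose values span $L_3$. Each pair consisting of a nonzero vector of $L_2$ and a nonzero functional on $L_3$ therefore determines an element of $E^*$, and at least one of these elements is nonzero. By transitivity, every nonzero element of $E^*$ arises in this way. So $2^n-1\le(2^a-1)(2^b-1)$, which is impossible. This proves the claim.

Now $S=\{p(e+1)\mid e\in E\}$ is a transversal to $M_2$ in $M$. So it is the graph of a function $g\colon L_1\to M_2$, which is CCZ-equivalent to $f$. For $e,e'\in E$ we have
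\[
 p(ee'+1)+p(e+1)+p(e'+1)=p(e+1)(e'+1).
\]
The right side is biadditive in $(e,e')$ because $M_3=0$, so $g$ is quadratic. Finally, $H$ normalizes $E$ and hence preserves $M_2$. Thus $H=\Lin(g)$, and $H$ is transitive on $L_1\setminus\{0\}$.
\end{proof}

For $1\le i<n/2$, let $U_i$ be the space $F$ on which $\lambda\in F^\times$ acts as multiplication by $\lambda^{2^i+1}$. For even $n$, define $U_{n/2}$ in the same way on the subfield $\F_{2^{n/2}}$. We need the following description of the exterior square, proved in Subsection~\ref{app2}.

\begin{proposition}\label{wedgeProp}
The $F^\times$-modules $U_i$ are simple and pairwise non-isomorphic, and the maps $x\wedge y\mapsto x^{2^i}y+xy^{2^i}$ give an isomorphism
\[
 \Lambda^2_{\F_2}F\cong\bigoplus_{1\le i\le n/2}U_i .
\]
Let $H_0\le F^\times$ have index $d$ dividing $n$, where $(n,d)\ne(6,3)$. Then every $H_0$-submodule is the sum of some of the $U_i$.
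\end{proposition}

\begin{proof}[Proof of Theorem~\ref{mainThm}]
Suppose that $\Aut(f)$ is doubly transitive. By Propositions~\ref{quadProp} and~\ref{gammaProp}, we may assume that $f$ is quadratic, that $V=F$, and that $\Lin(f)$ contains a subgroup $H_0$ of $F^\times$ whose index $d$ divides $n$. By Remark~\ref{quadRem}(2), $f$ is determined up to EA-equivalence by an $H_0$-submodule $K$ of codimension $n$ in $\Lambda^2F$.

Assume first that $(n,d)\ne(6,3)$. By Proposition~\ref{wedgeProp}, $\Lambda^2F/K$ is the sum of some of the $U_i$. All of these have dimension $n$, except for $U_{n/2}$. So the sum is a single $U_i$ with $i<n/2$, and $f$ is EA-equivalent to $x^{2^i+1}$. For $x\ne0$, the equation $x^{2^i}y+xy^{2^i}=0$ says that $y/x$ lies in the field of order $2^{\gcd(i,n)}$. Since $f$ is APN, $\gcd(i,n)=1$, and we are in case~(a).

Now let $(n,d)=(6,3)$, so that $H_0=\langle\omega^3\rangle$. The generator $\omega^3$ acts on $U_1$, $U_2$ and $U_3$ as multiplication by $\omega^9$, $\omega^{15}$ and $\omega^{27}$ respectively. The element $\omega^{15}$ has order $21$, so $U_2$ is a simple $H_0$-module. The elements $\omega^9$ and $\omega^{27}$ have order $7$ and are not Galois conjugate. So the $H_0$-submodules of $U_1$ are its $\F_8$-subspaces, and $U_3$ is a simple module not involved in $U_1$.

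Consequently, the $6$-dimensional quotients of $\Lambda^2F$ are $U_1$, $U_2$, and $(U_1/\ell)\oplus U_3$, where $\ell$ is a $1$-dimensional $\F_8$-subspace of $U_1$. The first gives the Gold function $x^3$. The second gives $x^5$, which is not APN. The remaining ones give the functions
\[
 f_c(x)=(\Tr(cx^3),\,x^9),\qquad c\in F^\times .
\]
For $x\ne0$, the second coordinate of $\beta_{f_c}(x,y)$ is $x^8y+xy^8$. It vanishes exactly when $y=\mu x$ with $\mu\in\F_8$, and then the first coordinate is $(\mu+\mu^2)\Tr(cx^3)$. Thus $f_c$ is APN if and only if $cx^3\notin\F_8$ for all $x\ne0$. Since $\F_8^\times=\langle\omega^9\rangle$ consists of cubes, this says that $c$ is not a cube. The substitution $x\mapsto\lambda x$ shows that $f_c$ is EA-equivalent to $f_{c\lambda^3}$, and the Frobenius map shows that it is EA-equivalent to $f_{c^2}$. Hence every $f_c$ that is APN is EA-equivalent to $f_\omega$, and we are in case~(b).

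Conversely, the listed functions are quadratic. By Remark~\ref{quadRem}(3), it suffices to show that $\Lin(f)$ is transitive on $F\setminus\{0\}$. This is clear for a Gold function. In case (b), write $f_\omega(x)=(u,v)$. Then
\[
 f_\omega(\omega^3x)=(\omega^9u,\,\omega^{27}v)\qquad\text{and}\qquad
 f_\omega(\omega x^4)=(u^4,\,\omega^9v^4),
\]
where the second formula uses $\omega(\omega x^4)^3=(\omega x^3)^4$. So $\Lin(f_\omega)$ contains $x\mapsto\omega^3x$ and $x\mapsto\omega x^4$. The orbits of the first map on $F^\times$ are the three cosets of the subgroup of cubes, and the second map permutes these cyclically.

It remains to separate $f_\omega$ from $x^3$, which up to equivalence is the only Gold function for $n=6$. By Propositions~\ref{quadProp} and~\ref{gammaProp}, the automorphism group of either function has a Sylow $7$-subgroup of order $7$. One such subgroup is induced by $\F_8^\times$, and its module structure on $M$ is a CCZ-invariant. A cyclic group of order $7$ has two nontrivial simple $\F_2$-modules. Write $X$ and $Y$ for those on which $\lambda\in\F_8^\times$ acts as $\lambda$ and as $\lambda^3$. For $x^3$ we have $M\cong X^2\oplus Y^2$. For $f_\omega$ we have $M\cong X^3\oplus Y$, since $\lambda^9=\lambda^2$ is conjugate to $\lambda$. The multiplicities differ, so the two functions are not CCZ-equivalent.
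\end{proof}

\section{Appendix}\label{app}

\subsection{Proof of Proposition~\ref{factsProp}}\label{app1}

For statement (1): A transversal to $W$ is the graph of a function $f$. The $2$-subsets of $S$ whose sum projects to $a\in V\setminus\{0\}$ correspond to the pairs $\{x,x+a\}$, and such a subset has sum $(a,f(x+a)+f(x))$. These sums are distinct for every $a$ exactly when $f$ is APN. The equality $\Aut(\delta)=\Lin(f)$ holds by definition.

For statement (2): Distinct points of $S$ lie in distinct cosets of $W$. If $g$ fixes $x+y$, then $\{x,y\}$ and $\{x^g,y^g\}$ have the same sum, so they coincide. The converse is clear.

For statement (3): This is a case of Nyberg's bound~\cite{Nyb}, and we recall the argument. If $S$ lies in a hyperplane of $M$, then a suitable choice of complement exhibits $S$ as the graph of a function $f\colon V\to W_0$ with $\dim W_0=n-1$. For $a\ne0$, the map $x\mapsto f(x+a)+f(x)$ is two-to-one, so it takes every value in $W_0$ exactly twice. For each nonzero functional $\lambda$ on $W_0$, it follows that
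\[
 \Bigl(\sum_{x\in V}(-1)^{\lambda(f(x))}\Bigr)^{2}
 =\sum_{a\in V}\sum_{x\in V}(-1)^{\lambda(f(x+a)+f(x))}=2^n .
\]
So $n$ is even, and the sum on the left is $\pm2^{n/2}$. Summing over all $\lambda$, including $\lambda=0$, gives
\[
 2^{n-1}\,|f^{-1}(0)|=2^n+2^{n/2}m,
\]
where $m$ is a sum of $2^{n-1}-1$ terms $\pm1$ and is therefore odd. Hence $n-1\le n/2$, that is, $n\le2$. Thus $S$ spans $M$ when $n\ge3$. An automorphism that is trivial on $V$ fixes $S$ pointwise, so it is then trivial.

For statement (4): The bijection $S\to V$ is $P$-equivariant, so it matches $C_S(P)$ with $C_V(P)$. Hence $C_M(P)$ maps onto $C_V(P)$ with kernel $C_W(P)$, and $C_S(P)$ is a transversal to this kernel. The condition on sums passes to subsets of $S$.

For statement (5): Clearly $[M,t]$ maps onto $[V,t]$, and $[W,t]\subseteq[M,t]\cap W$. Suppose that $m+m^t\in W$. Then $m+W\in C_V(t)$, so by (4) we can write $m=x+w$ with $x\in C_S(t)$ and $w\in W$. Thus $m+m^t=w+w^t\in[W,t]$.

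\subsection{Proof of Proposition~\ref{wedgeProp}}\label{app2}

After extending scalars to $F$, the exterior square $\Lambda^2_{\F_2}F$ has a basis of eigenvectors for $F^\times$. Their characters are $\lambda\mapsto\lambda^{2^i+2^j}$, one for each $2$-subset $\{i,j\}$ of $\mathbb Z/n\mathbb Z$. We claim that these characters remain distinct on $H_0$.

Put $N=|H_0|=(2^n-1)/d$, and suppose that
\[
 2^i+2^j\equiv2^k+2^l\pmod N,\qquad\{i,j\}\ne\{k,l\}.
\]
Multiplication by a power of $2$ rotates the four indices in $\mathbb Z/n\mathbb Z$. Among at most four points on this cycle there is a gap of length at least $c=\lceil n/4\rceil$. So we may assume that all the indices lie between $0$ and $n-c$. The two sides are then distinct integers between $3$ and $3\cdot2^{n-c-1}$, whence $N\le3\cdot2^{n-c-1}-3$. Multiplying by $d$ gives $2^n<3d\cdot2^{n-c-1}$, that is,
\[
 2^{c+1}<3d .
\]
If $n\ge17$, then $c\ge5$ and $2^{c+1}\ge12c\ge3n\ge3d$, a contradiction. If $5\le n\le16$, then $\gcd(n,2^n-1)=1$ unless $n\in\{6,12\}$, when it equals $3$. The inequality fails for $d=1$ and for $(n,d)=(12,3)$, and the case $(n,d)=(6,3)$ is excluded. This proves the claim.

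Taking $d=1$, we see that $\Lambda^2_{\F_2}F$ is a multiplicity-free $F^\times$-module. Its simple summands correspond to the orbits of the Frobenius map on the characters, and these orbits are represented by $\lambda\mapsto\lambda^{2^i+1}$ for $1\le i\le n/2$. The orbit has length $n$ if $i<n/2$, and length $n/2$ if $i=n/2$. So the summands are the modules $U_i$. The map $x\wedge y\mapsto x^{2^i}y+xy^{2^i}$ is a nonzero homomorphism to $U_i$, which gives the stated isomorphism.

For general $d$, the claim shows that every $H_0$-submodule becomes a sum of eigenspaces for $F^\times$ after extending scalars. It is therefore $F^\times$-invariant, and so it is the sum of some of the $U_i$.

\end{document}
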